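\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Met}{\mathcal M}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem*{teon}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\title[Degenerate geodesics of generic metrics]{Degenerate geodesics of generic
semi-Riemannian metrics: all endpoints at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biliotti, Javaloyes and Piccione proved that, once two distinct endpoints have been
chosen, the geodesic action functional of a generic semi-Riemannian metric is a Morse
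function. We allow the endpoints to be chosen after the metric. For a generic metric on
an $n$-manifold and for \emph{every} pair of points, the geodesics joining them are
isolated. If $n\ge4$, or if $n=3$ and the metric is definite, at most $2n$ of them are
degenerate; in fact, the codimensions of their singularities add up to at most $2n$.
The constant is optimal. In the remaining cases the bound fails only at a countable set
of pairs, which we describe and which cannot always be perturbed away. We also determine
the largest multiplicity of conjugate points that survives perturbation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Much of what is known about generic geodesic flows descends from the bumpy metric
theorem of Abraham \cite{Abr} and Anosov \cite{Ano}: a generic Riemannian metric on a
compact manifold has no degenerate closed geodesic. Adapting a method of White
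\cite{Whi}, Biliotti, Javaloyes and Piccione \cite[Proposition~4.3]{BJP1} obtained a
counterpart for fixed endpoints in any signature. Given distinct points $p,q$ of a
manifold $M$, for a generic semi-Riemannian metric $g$ the action
\[F_g(\gamma)=\tfrac12\int_0^1g(\dot\gamma,\dot\gamma)\,\dd t\]
is a Morse function on the manifold of $H^1$ curves from $p$ to $q$. Bettiol and
Giamb\`o \cite{BG} allowed $p=q$ and more general boundary conditions, and closed
geodesics were treated in \cite{BJP2}. In the Riemannian case one endpoint may be left
free: by work of Weinstein \cite{Wei}, Wall \cite{Wal}, Klok \cite{Klo}, and Janeczko
and Mostowski \cite{JM}, for fixed $p$ and a generic metric the singularities of
$\exp_p$ are those of a generic Lagrangian map. See Buchner \cite{Buc} for the cut
locus of $p$.

In the results on two-point problems just quoted, at least one endpoint is chosen before
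the metric. But a metric comes with all its pairs of points, and conjugate pairs cannot
in general be perturbed away. For one generic metric and arbitrary $p,q$, we ask:
\begin{itemize}
\item are the geodesics from $p$ to $q$ isolated?
\item how degenerate can one of them be?
\item how many of them can be degenerate?
\end{itemize}
Write $\nu(\gamma)$ for the nullity of a geodesic $\gamma$, that is, the multiplicity
of its endpoints as conjugate points.

\begin{teon}
Let $\dim M=n\ge2$. A generic smooth metric $g$ of prescribed index on $M$ has the
following properties.
\begin{enumerate}
\item For all $p,q\in M$, every geodesic $\gamma$ from $p$ to $q$ is an isolated
critical point of $F_g$, and $\binom{\nu(\gamma)+1}2\le2n$.
\item For all $(p,q)$ outside a countable set $X_g\subset M\times M$,
\[\sum_\gamma\binom{\nu(\gamma)+1}2\le2n,\]
where the sum runs over all geodesics from $p$ to $q$. In particular, at most $2n$ of
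them are degenerate.
\item The set $X_g$ is empty if $n\ge4$, or if $n=3$ and $g$ is definite.
\end{enumerate}
\end{teon}

None of this can be improved. On every $M$ that has metrics of the given index, an open
set of them has a pair of points joined by $2n$ degenerate geodesics. Every nullity
$\nu\le n-1$ with $\binom{\nu+1}2\le2n$ also occurs for an open set of metrics. In each
case not covered by (3), there are open sets of metrics with a pair of points joined by
infinitely many degenerate geodesics.

The full statement is Theorem~\ref{thm:main}. There the pair $(p,q)$ ranges over a
submanifold of dimension $d$, the bound is $d$, and $\binom{\nu+1}2$ is replaced by a
codimension that also sees the Milnor number. The case $d=0$ is the fixed endpoint
theorem of \cite{BJP1,BG}. We have not found the statement above in the literature, even
for Riemannian metrics.

The number $2n$ is what a count of parameters suggests. The count would be justified if
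the geodesics from $p$ to $q$ could be perturbed independently, but they may overlap,
and infinitely many of them may wind around one closed geodesic. Overlaps disappear
generically when the endpoints are fixed (compare \cite{Rad,DP}), but not when they
move, and they are the cause of the set $X_g$. We cut the geodesics at their passages
through $p$ and $q$. Each smooth junction between two pieces uses up $n-1$ parameters.
If there are few junctions, the geodesics can be perturbed one after another. If there
are many, at most two parameters remain, and it suffices to study three geodesics at a
time by symplectic linear algebra. Two ingredients are borrowed: perturbations vanishing
to a given order along a geodesic go back to Klingenberg and Takens \cite{KT}, and the
comparison of two arcs of a closed geodesic is the parity trick of \cite{BJP1}. We also
allow for lightlike geodesics that close up with a rescaled velocity. These are not
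covered by \cite[Lemma~4.2]{BJP1}, and they are the source of the exception in
dimension three.

Section~\ref{sec:prel} contains the algebraic and geometric preliminaries, and
Section~\ref{sec:abs} an abstract genericity criterion. The main theorem is proved in
Section~\ref{sec:main}, where we also show that a generic Riemannian metric has at most
$2n+1$ minimizing geodesics between any two points. Section~\ref{sec:sharp} proves
optimality, and Section~\ref{sec:Ck} transfers the bound on nullities to the Banach
spaces of $C^k$ metrics used in \cite{BJP1}.

\section{Notations and preliminaries}\label{sec:prel}
Throughout, smooth means $C^\infty$, manifolds are second countable, $\dim M=n\ge2$,
and $\Met$ is the set of smooth metrics of a fixed index $\iota$ on $M$. A subset of a
manifold has \emph{codimension at least $r$} if it is covered by countably many
submanifolds of codimension at least $r$. It has \emph{dimension at most $s$} if it is
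covered by the images of countably many smooth maps defined on manifolds of dimension at
most $s$. Such a set is countable if $s=0$ and empty if $s<0$. For the dimension theory
of semialgebraic sets we refer to \cite{BCR}.

\subsection{Algebraic preliminaries}
The \emph{Milnor number} of a power series $f$ in $\xi_1,\dots,\xi_\nu$ without linear
term is $\dim\R[[\xi]]/(\partial f)$. Let $\mathfrak m$ be the maximal ideal. By
Nakayama's lemma, the Milnor number is at least $\mu$ if and only if
$\dim\R[[\xi]]/\big((\partial f)+\mathfrak m^\mu\big)\ge\mu$. This is an algebraic
condition on the terms of $f$ of degree at most $\mu$. A critical point of a smooth
function with finite Milnor number is isolated.

For $\nu\ge1$ and $\mu\ge2$, let $\mathrm{Pol}(\nu,\mu)$ be the space of real
polynomials in $\nu$ variables with terms of degrees $2,\dots,\mu$. Let $W(\nu,\mu)$ be
the algebraic subset of those with no quadratic part and Milnor number at least $\mu$.
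We set
\[c(\nu,\mu)=\operatorname{codim}W(\nu,\mu),\qquad c(\nu,\infty)=\infty,\qquad c(0,1)=0.\]
The next lemma is a quantitative form of Tougeron's theorem \cite{Tou} that infinite
multiplicity has infinite codimension.

\begin{lem}\label{lem:c}
We have $c(1,\mu)=\mu-1$, $\ c(\nu,\mu)\ge\binom{\nu+1}2$, and
$\mu\le(c(\nu,\mu)+1)^\nu$.
\end{lem}
\begin{proof}
The first two claims are clear. Put $c=c(\nu,\mu)$ and suppose that $\mu>(c+1)^\nu$.
Work in the space of complex polynomials with terms of degrees $3,\dots,\mu$, and let
$L$ be the $c$-dimensional span of the $\xi_1^s+\dots+\xi_\nu^s$ with $3\le s\le c+2$.
A nonzero element of $L$ of order $s$ has Jacobian ideal
$(\xi_1^{s-1},\dots,\xi_\nu^{s-1})$, so its Milnor number is $(s-1)^\nu<\mu$. Hence the
algebraic cone of polynomials with Milnor number at least $\mu$ meets $L$ only at $0$,
and it has codimension at least $c$. The same is then true of its set of real points.
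Adding the conditions on the quadratic part gives $c\ge c+1$, a contradiction.
\end{proof}

Call $P\in\Sp(2m,\R)$ \emph{nonresonant} if its eigenvalues are
$\rho_1^{\pm1},\dots,\rho_m^{\pm1}$ with $\rho_1,\dots,\rho_m$ algebraically independent
over $\mathbb Q$. The automorphism $P$ acts on the symmetric powers $S^r\R^{2m}$. The
\emph{range} of $\Theta\in S^2\R^{2m}$ is the smallest subspace $U$ with $\Theta\in S^2U$.

\begin{lem}\label{lem:nonres}
The resonant matrices have codimension at least $1$ in $\Sp(2m,\R)$. If $P$ is
nonresonant and $k\ne0$, then:
\begin{itemize}
\item[(a)] every eigenvector of $P^k$ is an eigenvector of $P$;
\item[(b)] a nonzero $\Theta\in S^2\R^{2m}$ fixed by $P^k$ does not have isotropic range;
\item[(c)] a nonzero polynomial with at most four monomials vanishes at no more than
three eigenvalues of $P$.
\end{itemize}
\end{lem}
\begin{proof}
Resonance means that the $m$ free coefficients of the characteristic polynomial satisfy
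a nontrivial polynomial equation over $\mathbb Q$. There are countably many such
equations, and none of them holds on all diagonal symplectic matrices. This gives the
first claim. Part (a) holds because the eigenvalues of $P^k$ are distinct. In (b),
$\Theta$ is a combination of the products $e_i^+e_i^-$ of eigenvectors with eigenvalues
$\rho_i^{\pm1}$. So its complexified range contains such a pair, on which the symplectic
form is nonzero. If (c) failed, a generalized Vandermonde determinant of order four
would vanish. This determinant is a Laurent polynomial in the $\rho_i$ with integer
coefficients. It is not identically zero, since by Descartes' rule of signs it does not
vanish when the $\rho_i^{\pm1}$ are distinct positive numbers.
\end{proof}

Let $\Lambda$ be the Lagrangian Grassmannian of $(\R^{2m},\omega)$. The Lagrangians
containing a given line have codimension $m$ in $\Lambda$, and those containing a given
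isotropic plane have codimension $2m-1$. Fix a nonresonant $P$ and a finite set $A$ of
\emph{marks}. A \emph{link} is a triple $(a,b,k)\in A\times A\times\mathbb Z$ not of the
form $(a,a,0)$, where $(a,b,k)$ is identified with $(b,a,-k)$. At a point
$(L_a)\in\Lambda^A$, the \emph{kernel} of the link is $L_a\cap P^kL_b$. The link is
\emph{special} if $k\neq0$ and $L_a\cap L_b$ contains an eigenvector of $P$. If all the
links under consideration have $k=0$, then $P$ plays no role.

\begin{lem}\label{lem:links}
\textup{(a)} The subset of $\Lambda^A$ where the kernel of a given link has dimension
$\nu$ has codimension at least $\binom{\nu+1}2$.

\textup{(b)} Consider $N$ distinct links. Suppose that $N\le2$, or that $N=3$ and $A$ is
split into two classes so that each link joins different classes. Then the subset where
all $N$ kernels are lines and none of the $N$ links is special has codimension at
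least $N$.
\end{lem}
\begin{proof}
The cotangent space of $\Lambda$ at $L$ is $S^2L$. The pairs $(L,L')$ with
$\dim L\cap L'=\nu$ form a submanifold of $\Lambda\times\Lambda$, whose conormal space
consists of the $(\Theta,-\Theta)$ with $\Theta\in S^2(L\cap L')$. Let the links be
$(a_i,b_i,k_i)$, with kernels $K_i$. A tensor $\Theta_i\in S^2K_i$ \emph{contributes}
$\Theta_i$ at the mark $a_i$ and $-P^{-k_i}\Theta_i$ at the mark $b_i$. A \emph{relation}
is a nonzero collection $(\Theta_i)$ whose contributions cancel at every mark. Near a
point with no relation, prescribing the dimensions of the $K_i$ defines a submanifold of
codimension $\sum_i\dim S^2K_i$.

A relation involving a single link would have $a=b$ and $P^k\Theta=\Theta$, against
Lemma~\ref{lem:nonres}(b). This proves (a).

In (b) we may assume that each $\Theta_i$ is a multiple of the square of a vector.
Consider a relation, and discard the links with $\Theta_i=0$. Suppose first that some
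remaining link has $a_i\ne b_i$. Each of its two marks must belong to another remaining
link. The hypothesis on $N$ then forces all the remaining links to join the same two
marks, so we may write them as $(a,b,k_i)$ with distinct $k_i$. If a combination of two
or three nonzero squares with nonzero coefficients vanishes, then the vectors are
parallel. So the $K_i$ are one line $\R u$, and the vectors $P^{-k_i}u\in L_b$ are
parallel. By Lemma~\ref{lem:nonres}(a), $u$ is an eigenvector of $P$ in $L_a\cap L_b$.
Then one of the links is special, which is excluded.

There remains the case $N=2$ with links $(a,a,k_1)$ and $(a,a,k_2)$, where $0<k_1<k_2$.
We show that a relation forces $L=L_a$ into a set of codimension at least $2$. Write
$K_i=\R P^{k_i}u_i$, with $u_i\in L$. The relation reads
\[c_1\big((P^{k_1}u_1)^2-u_1^2\big)+c_2\big((P^{k_2}u_2)^2-u_2^2\big)=0,\qquad c_1c_2\ne0.\]
As the links are not special, $u_1$ and $P^{k_1}u_1$ span a plane $\Pi\subset L$; in
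particular $m\ge2$. Comparing ranges shows that $u_2$ and $P^{k_2}u_2$ lie in $\Pi$.
Hence $u_1$ is annihilated by a nontrivial combination of
$1,P^{k_1},P^{k_2},P^{k_1+k_2}$. By Lemma~\ref{lem:nonres}(c), $u_1$ lies in one of the
finitely many $P$-invariant subspaces $U$ with $\dim U\le3$. Also
$\omega(u_1,P^{k_1}u_1)=0$.

The lines $\R u_1\subset U$ depend on at most two parameters, and each imposes $2m-1$
conditions on $L$. This suffices if $m\ge3$. If $m=2$ we need them to depend on at most
one parameter. This is clear if $\dim U\le2$. If $\dim U=3$, the complexification of $U$
contains a pair $e_i^\pm$. Then the quadratic form $\omega(u,P^{k_1}u)$ is not
identically zero on $U$, and we conclude in the same way.
\end{proof}

\subsection{Geometric preliminaries}
Geodesics are nonconstant and affinely parameterized, and \emph{a geodesic loop is
identified with its reverse}. (Constant curves are nondegenerate critical points.) A
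prime denotes the covariant derivative. For a geodesic $\gamma:[0,1]\to M$ from $p$ to
$q$, let $K_\gamma$ be the space of Jacobi fields vanishing at both ends, so that
$\nu(\gamma)=\dim K_\gamma$. Let $\mu(\gamma)$ be the multiplicity of $\exp_p$ at
$\dot\gamma(0)$, i.e., the dimension of the formal local algebra of the equation
$\exp_pv=q$ at that point. We define
\[c(\gamma)=c\big(\nu(\gamma),\mu(\gamma)\big),\qquad C(p,q)=\sum_\gamma c(\gamma),\]
the sum being over all geodesics from $p$ to $q$.

We recall the usual finite dimensional reduction near a $g_0$-geodesic $\gamma_0$ from
$p_0$ to $q_0$ (see \cite[\S16]{Mil}; positivity is not needed for what follows). Fix a
fine partition of $[0,1]$. For $(g,p,q)$ near $(g_0,p_0,q_0)$, let $E(g,p,q;x)$ be the
action of the broken geodesic from $p$ to $q$ with interior vertices
$x=(x_1,x_2,\dots)$ near those of $\gamma_0$. The critical points of $E$ in $x$ are the
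geodesics, and the kernel of the Hessian at $\gamma_0$ is $K_{\gamma_0}$. Take
coordinates $x=(\xi,\eta)$ centered at $\gamma_0$, with the $\xi$-axis tangent to this
kernel, and solve $\partial_\eta E=0$ for $\eta$. We obtain broken geodesics
$\gamma_\xi$ and the \emph{reduced functional}
\[f(g,p,q;\xi)=F_g(\gamma_\xi),\qquad\xi\in K_{\gamma_0}\ \text{small}.\]
At $(g_0,p_0,q_0)$, the variational field of $s\mapsto\gamma_{s\xi}$ is $\xi$. Since $f$
is obtained by taking critical values,
\begin{equation}\label{eq:df}
\frac{\partial f}{\partial g}\,h=\frac12\int_0^1h(\dot\gamma_\xi,\dot\gamma_\xi)\,\dd t,
\end{equation}
and the same formula holds for $E$.

Geodesics near $\gamma_0$ correspond to critical points of $f$ with the same nullity.
The Milnor number of such a critical point is $\mu(\gamma)$, because the equations
$\partial_xE=0$ can be solved successively for the vertices in terms of the initial
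velocity $v$, leaving only $\exp_pv=q$. Let $\nu=\nu(\gamma_0)\geq1$. For a geodesic
$\gamma$ near $\gamma_0$, of a metric near $g_0$, we denote by
$\mathsf j^\mu(\gamma)\in\mathrm{Pol}(\nu,\mu)$ the terms of degrees $2,\dots,\mu$ in
the Taylor series of $f$ at the corresponding critical point. Thus
\begin{equation}\label{eq:jW}
\nu(\gamma)=\nu\ \text{ and }\ \mu(\gamma)\ge\mu\quad\Longrightarrow\quad
\mathsf j^\mu(\gamma)\in W(\nu,\mu).
\end{equation}

For a geodesic $\sigma$, let $\mathcal J$ be the $(2n-2)$-dimensional space of Jacobi
fields modulo the fields $(a+bt)\dot\sigma$. Let $\mathcal V\subset\mathcal J$ consist
of the classes of fields orthogonal to $\dot\sigma$. On such fields,
$\omega(J,\tilde J)=g(J',\tilde J)-g(J,\tilde J')$ induces a symplectic form on
$\mathcal V$, and $\dim\mathcal V=2m$, where
\[m=n-2\ \text{ if $\sigma$ is lightlike},\qquad m=n-1\ \text{ otherwise}.\]
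The orthogonal fields vanishing at time $t$ give a Lagrangian $L_t\subset\mathcal V$. If
$\gamma$ is the segment of $\sigma$ between $s$ and $t$, then $K_\gamma$ is mapped
isomorphically onto $L_s\cap L_t$.

A geodesic $\sigma:[0,1]\to M$ is \emph{closed} if $\dot\sigma(1)=\lambda\dot\sigma(0)$
for some $\lambda>0$, and it does not return to its initial point and direction earlier.
Here $\lambda=1$ unless $\sigma$ is lightlike. Its maximal extension satisfies
$\sigma\circ\alpha=\sigma$, where $\alpha(t)=1+t/\lambda$. The \emph{monodromy}
$PJ=\lambda^{-1/2}J\circ\alpha^{-1}$ is a symplectic automorphism of $\mathcal V$, and
$PL_t=L_{\alpha(t)}$.

\begin{defin}\label{def:exc}
A pair $(p,q)$ is \emph{exceptional} if there are a closed geodesic $\sigma$ and times
$s,t$, possibly equal, such that $\sigma(s)=p$, $\sigma(t)=q$, and $L_s\cap L_t$
contains an eigenvector of the monodromy.
\end{defin}
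In this case all the segments between $s$ and $\alpha^k(t)$ are degenerate, so
$C(p,q)=\infty$.

Given $p$ and $q$, an \emph{edge} is a geodesic segment that meets $\{p,q\}$ exactly at
its two ends, taken up to affine reparameterization and reversal.

\begin{lem}\label{lem:free}
Given finitely many distinct edges, each of them contains, arbitrarily near either end,
a \emph{free arc}: an embedded open arc that is met neither by the other edges nor by
the rest of the same edge.
\end{lem}
\begin{proof}
Let $e:[0,1]\to M$ be one of the edges. Suppose that the times $s$ with $e(s)=e'(t)$ for
some $(e',t)\ne(e,s)$ accumulate at an interior time. In the limit we get a tangency
between $e$ and some $e'$ at interior times. These times are distinct if $e'=e$, since
$e$ is locally injective. By uniqueness of geodesics, $e'$ is an affine
reparameterization of $e$. So $e'=e$ and $e(1-s)=e(s)$ for all $s$. This gives
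$\dot e(\frac12)=0$, which is impossible.
\end{proof}

A \emph{chain} is a geodesic $\sigma:[0,1]\to M$ together with \emph{marks}
$0=t_0<\dots<t_l=1$ that cut it into $l$ distinct edges. It is declared either
\emph{open} or \emph{closed}. In the second case $\sigma$ must be a closed geodesic, and
the marks $t_0$ and $t_l$ are identified. An open chain has $l-1$ \emph{joints} and a
closed chain has $l$. A \emph{system} is a finite set of chains with no edge in common,
and $j$ always denotes its total number of joints.

A finite family of geodesics from $p$ to $q$ \emph{generates} a system, as follows. Cut
the geodesics into edges, and glue two ends whenever they leave the same point in
opposite directions. An end is determined by its point and direction, so it is glued to
at most one other end. The edges therefore assemble into open and closed chains. Each
geodesic of the family is the segment of one chain between $t_a$ and $\alpha^k(t_b)$,
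with $k=0$ if the chain is open. So it is described by a link $(a,b,k)$, with kernel
$L_{t_a}\cap P^kL_{t_b}\cong K_\gamma$. Distinct geodesics give distinct links.

\section{An abstract genericity result}\label{sec:abs}
A subset of $\Met$ is \emph{generic} if its complement is meagre both in the weak and in
the strong Whitney $C^\infty$ topology. In both, $\Met$ is a Baire space. Unless
otherwise stated we use the weak topology, which is second countable. Let $\mathcal T$
be the space of smooth symmetric $(0,2)$-tensors with compact support.

Let $Z$ be a manifold. We call a continuous map $\Psi$ from an open subset of
$\Met\times Z$ to a manifold \emph{smooth} if, for each finite dimensional
$H\subset\mathcal T$, the map $(h,z)\mapsto\Psi(g+h,z)$ is smooth for small $h\in H$,
with differential depending continuously on $(g,z)$. This holds for all the maps below,
which are built from geodesics on compact intervals. We call $\Psi$ a \emph{submersion}
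at $(g,z)$ if its differential on $\mathcal T\oplus T_zZ$ is onto.

\begin{prop}\label{prop:abs}
Let $\mathcal S\subset\Met\times Z$ and $s\in\mathbb Z$. Suppose that near each point of
$\mathcal S$ there is a smooth map $\Psi$ that is a submersion at that point and sends
the nearby points of $\mathcal S$ into a set $W$ of codimension at least $\dim Z-s$.
Then, for generic $g$, the set $\{z:(g,z)\in\mathcal S\}$ has dimension at most $s$.
\end{prop}
\begin{proof}
Given a point of $\mathcal S$, choose a finite dimensional $H\subset\mathcal T$ and an
open neighborhood $\mathcal O\times U$ of the point on which $\dd\Psi$ is onto on
$H\oplus TZ$. Cover $U$ by countably many compact sets $U'\subset U$. Cover $W$ by
countably many compact sets $W'$, each contained in a submanifold $W''$ of codimension
at least $\dim Z-s$. Let $\mathcal B$ be the set of $g\in\mathcal O$ such that
$\Psi(g,\cdot)$ fails to be transverse to $W''$ at some point of $U'$ that it maps into
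$W'$. Then $\mathcal B$ is closed in $\mathcal O$. By the parametric transversality
theorem \cite[Chapter~3]{Hir}, for each $g\in\mathcal O$ we have $g+h\notin\mathcal B$
for almost all small $h\in H$. So $\mathcal B$ is nowhere dense in both topologies. If
$g\in\mathcal O$ avoids all the sets $\mathcal B$, then
$\{z\in U:(g,z)\in\mathcal S\}$ has dimension at most $s$. By second countability,
countably many neighborhoods $\mathcal O\times U$ cover $\mathcal S$.
\end{proof}

\section{Geodesic functionals with variable endpoints}\label{sec:main}
\subsection{Perturbations along a free arc}
Fix a metric $g$, a system, and one of its chains $\sigma$. Around a small free arc
$\sigma(I)$ we use coordinates $(t,y)\in I\times\R^{n-1}$ with $\sigma(t)=(t,0)$, whose
domain misses the rest of the system. Tensors written in these coordinates are tacitly
cut off in $y$.

\begin{lem}\label{lem:move}
Let $X_a,Y_a\in T_{\sigma(t_a)}M$, for $0\le a\le l$, be such that
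$g(Y_a,\dot\sigma(t_a))$ has the same value $b$ for all $a$. Then there are
$h\in\mathcal T$, supported near free arcs of $\sigma$, and a variation of $\sigma$ by
$(g+\eps h)$-geodesics whose variational field satisfies $V(t_a)=X_a$ and
$V'(t_a)=Y_a$ for all $a$.
\end{lem}
\begin{proof}
On each edge take the two Jacobi fields given by the data at its two ends, and
interpolate between them inside a free arc $I$. The resulting field $V$ has
$\phi=V''-R(\dot\sigma,V)\dot\sigma$ compactly supported in the free arcs. The
linearized geodesic equation for $g+\eps h$ reads, in the coordinates $x^0=t$, $x^i=y^i$,
\[g(\phi,\partial_i)=\tfrac12\partial_ih_{00}-\tfrac{\dd}{\dd t}h_{0i},\qquad 0\le i\le n-1.\]
Since $g(\phi,\dot\sigma)=\frac{\dd}{\dd t}g(V',\dot\sigma)$, it is solved on $I$ by
\[h=2\Big(b-g(V',\dot\sigma)+\sum_{i\ge1}g(\phi,\partial_i)\,y^i\Big)\dd t^2.\]
The coefficients have compact support in $I$.
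\end{proof}

Let $r\ge2$. Let $Q_t(y,\dot y)$ be a homogeneous polynomial of degree $r$, of degree at
most two in $\dot y$, with coefficients in $C_c^\infty(I)$. Replace $\dot y^i$ by
$\dd y^i$, and multiply each monomial by the power of $\dd t$ that makes it a quadratic
differential. We call the resulting $h\in\mathcal T$ a \emph{perturbation of order $r$}.
For a Jacobi field $J$ write $y_J=\dd y(J)$. For each $t\in I$, the map
$J\mapsto(y_J(t),\dot y_J(t))$ identifies $\mathcal J$ with $\R^{2n-2}$. So
\[\Phi_h(J)=\int_IQ_t(y_J,\dot y_J)\,\dd t\]
is a form of degree $r$ on $\mathcal J$.

\begin{lem}\label{lem:order}
Let $h$ be a perturbation of order $r$ on $I$. Let $\gamma$ be a degenerate segment of
$\sigma$ given by a link.
\begin{itemize}
\item[(a)] The curve $\sigma$ is a geodesic of $g+\eps h$, with the same value of
$g(\dot\sigma,\dot\sigma)$. If $r\ge3$, it has the same Jacobi fields.
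\item[(b)] Let $r=2$, let $J,\tilde J$ be Jacobi fields, and let $J_\eps$ be the
$(g+\eps h)$-Jacobi field equal to $J$ before $I$. Just after $I$,
$\frac{\dd}{\dd\eps}\big|_0\,\omega(J_\eps,\tilde J)$ is the polar form
$\Phi_h(J,\tilde J)$.
\item[(c)] For $\mu\geq r$, the derivative of $\mathsf j^\mu(\gamma)$ in the direction
$h$ has no terms of degree less than $r$. Its term of degree $r$ is a positive multiple
of
\[K_\gamma\ni J\longmapsto\sum_k\lambda^k\,\Phi_h(J\circ\alpha^k),\]
summed over the $k$ such that $\gamma$ covers $\alpha^k(I)$. On an open chain only $k=0$
can occur.
\item[(d)] If $r\le3$, every form of degree $r$ on $\mathcal J$ is some $\Phi_h$. For
any $r$, if the chain is open and $I$ is near enough to an endpoint of $\gamma$, every
form of degree $r$ on $K_\gamma$ is the restriction of some $\Phi_h$.
\end{itemize}
\end{lem}
\begin{proof}
On curves near $\sigma$, the integrand $h(\dot x,\dot x)$ vanishes to order $r$, with
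leading term $Q_t(y,\dot y)$. This gives (a), and with \eqref{eq:df} it gives (c). The
factor $\lambda^k$ comes from the change of parameter $\alpha^k$. If $r=2$, the index
form changes by $\eps$ times the polar form of $\int_IQ_t$. Evaluating the old and the
new index form on $(J_\eps,\tilde J)$ and integrating by parts gives (b).

For (d), the forms $\Phi_h$ make up a linear, hence closed, subspace. Concentrating the
coefficients at one time, we see that it contains $J\mapsto Q(y_J(t),\dot y_J(t))$ for
every $t\in I$ and every $Q$ as above. For $r=2$ these are all the quadratic forms. For
$r=3$ they are all the cubic forms vanishing on $\mathcal L_t=\{J:y_J(t)=0\}$. For
nearby times $s\ne t$ we have $\mathcal J=\mathcal L_s\oplus\mathcal L_t$, so every
cubic form is the sum of one vanishing on $\mathcal L_s$ and one vanishing on
$\mathcal L_t$. Finally, the derivative of a nonzero $J\in K_\gamma$ at an endpoint is
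not parallel to $\dot\gamma$. So $J\mapsto y_J(t)$ is injective on $K_\gamma$ for $t$
near that endpoint, and forms in $y$ alone give the last claim.
\end{proof}
The choice of $I$ near an endpoint matters: in indefinite signature, conjugate points
can fill an interval \cite{Hel}.

\subsection{Counting parameters}
Let $\mathcal P$ be a $d$-dimensional submanifold of $M\times M$, either disjoint from
the diagonal $\Delta$ or contained in it. The \emph{shape} of a system records, for each
chain, the number $l$ of its edges, whether it is closed, whether it is lightlike, and
which of $p,q$ each mark is sent to. There are countably many shapes. A system of a
given shape is described by a point $z$ of a manifold $Z$. This point consists of
$(p,q)\in\mathcal P$ and, for each chain, of $w=\dot\sigma(0)\in TM$ and
$t_1,\dots,t_{l-1}$.

Suppose that $z_0$ describes a system for $g_0$. For $(g,z)$ near $(g_0,z_0)$, let
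$\Psi_0(g,z)=0$ be the following equations, written in local coordinates for each chain.
\begin{itemize}
\item If the chain is lightlike, the equation $g(w,w)=0$. Everywhere else we then
replace $w$ by its projection onto the light cone of $g$ along a fixed transversal
direction.
\item The $(l+1)n$ equations saying that each $\sigma(t_a)$ is the prescribed point, $p$
or $q$.
\item If the chain is closed, the $m$ equations saying that $\R\dot\sigma(0)$ and
$\R\dot\sigma(1)$ have the same fiber coordinates in a local trivialization of the
bundle of lines, or of lightlike lines if the chain is lightlike.
\end{itemize}
A chain contributes $2n+l-1$ unknowns, and $(l+1)n-(2n+l-1)=(l-1)(n-1)$. A closed chain
has $n-1$ further equations, whether or not it is lightlike. Hence $\Psi_0$ has at least
$\dim Z-d+j(n-1)$ components. For a closed chain we extend $\lambda$ to all nearby
$(g,z)$, as the ratio of a fixed nonzero component of $\dot\sigma(1)$ and
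$\dot\sigma(0)$. Then $\alpha$, and the segment given by any link, depend smoothly on
$(g,z)$.

At each mark, put $\mathcal N=\dot\sigma^\perp/(\dot\sigma^\perp\cap\R\dot\sigma)$.
Choose a basis of $\mathcal N$ depending smoothly on $g$ and on the line
$\R\dot\sigma(t_a)$, by the same rule at $t_0$ and $t_l$ if the chain is closed. The map
$J\mapsto\big(J(t_a),g(J'(t_a),\cdot)\big)\in\mathcal N\oplus\mathcal N^*$ identifies
$\mathcal V$ with $\R^{2m}$, and $L_{t_a}$ with a fixed Lagrangian $L_*$. Consecutive
identifications differ by \emph{transfer matrices} $A_1,\dots,A_l\in\Sp(2m,\R)$. In the
identification at $t_0$,
\[L_{t_a}=(A_a\cdots A_1)^{-1}L_*,\qquad
P^{-1}=\operatorname{diag}(\lambda^{1/2},\lambda^{-1/2})\,A_l\cdots A_1 .\]
We use these formulas for all nearby $(g,z)$. Let $\Psi_1$ collect, over all chains, the
Lagrangians at the marks other than $t_0$ and the monodromies of the closed chains.

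\begin{prop}\label{prop:sub}
The map $(\Psi_0,\Psi_1)$ is a submersion at $(g_0,z_0)$. Perturbations of order at
least $2$ do not change $\Psi_0$, and those of order at least $3$ do not change $\Psi_1$.
\end{prop}
\begin{proof}
The second sentence follows from Lemma~\ref{lem:order}(a). Different chains can be
perturbed independently, so consider one chain. If it is lightlike, moving $w$ in the
direction of projection changes $g(w,w)$ and nothing else. Next use
Lemma~\ref{lem:move} with $b=0$, so that the variation of $w$ is tangent to the level
set of $g(w,w)$. Arbitrary vectors $X_a$ move the points $\sigma(t_a)$ arbitrarily.
Taking all $X_a=0$, $Y_0=0$ and an arbitrary $Y_l\perp\dot\sigma(1)$ keeps these points
and varies the closing equations arbitrarily. So $\Psi_0$ is a submersion.

By Lemma~\ref{lem:order}(b) and (d), perturbations of order $2$ on the $a$-th edge move
$A_a$ in every direction of $\Sp(2m,\R)$. They fix $\lambda$ and the other transfer
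matrices. For fixed $\lambda$, the map from $(A_1,\dots,A_l)$ to $\Psi_1$ is a
submersion, and the claim follows.
\end{proof}

Proposition~\ref{prop:abs} now gives the following principle.

\begin{cor}\label{cor:count}
Let $\mathcal S$ be a set of pairs $(g,z)$ describing systems of a fixed shape with $j$
joints. Suppose that near each point of $\mathcal S$ there is a smooth map $\Psi'$ such
that $(\Psi_0,\Psi')$ is a submersion at that point and $\Psi'$ sends $\mathcal S$ into
a set of codimension at least $\kappa$. Then, for generic $g$, the pairs
$(p,q)\in\mathcal P$ occurring in $\mathcal S$ form a set of dimension at most
$d-j(n-1)-\kappa$.\qed
\end{cor}

\begin{rem}\label{rem:fib}
We will estimate codimensions with the monodromies fixed and nonresonant, and with all
the Lagrangians free. This is enough when $\Psi'=\Psi_1$ and only nonresonant
monodromies occur in $\mathcal S$. Indeed, our conditions define a semialgebraic set,
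invariant under the symplectic group of each chain. Suppose that its fibers over
nonresonant monodromies have codimension at least $\kappa$. The union of all its fibers
of codimension at least $\kappa$ is then an invariant semialgebraic set of codimension
at least $\kappa$ that contains them. Freezing $L_{t_0}=L_*$ does not change the
codimension, because the group is transitive on $\Lambda$.
\end{rem}

\subsection{Closed geodesics and exceptional pairs}
The following condition describes when exceptional pairs can persist:
\begin{equation}\label{eq:low}
\begin{gathered}
\text{$\mathcal P$ is open in $M\times M$ or in $\Delta$, and}\\
\text{either $n=2$, or $n=3$ and $\iota\in\{1,2\}$.}
\end{gathered}
\end{equation}

\begin{prop}\label{prop:closed}
For generic $g$, every closed geodesic has nonresonant monodromy. Moreover, the
exceptional pairs in $\mathcal P$ form a countable set, which is empty unless
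\eqref{eq:low} holds.
\end{prop}
\begin{proof}
Apply Corollary~\ref{cor:count}, with $\Delta$ in place of $\mathcal P$, to systems made
of one closed chain with one edge and resonant monodromy. Here $j=1$, and $\kappa=1$ by
Lemma~\ref{lem:nonres}. So the base points of such chains form a set of dimension at
most $n-(n-1)-1=0$. But every point of a free arc of a resonant closed geodesic would be
such a base point, and there are uncountably many. This proves the first claim.

Now consider only metrics with this property. An exceptional pair gives a closed chain
with $m\ge1$, and a nonresonant $P$ has finitely many eigenlines. If $p\ne q$, then
$j\ge2$, and the Lagrangians at two different marks contain an eigenline, so we may take
$\kappa=2m$. If $p=q$, then $j\ge1$ and we may take $\kappa=m$. The respective bounds on
the dimension are
\[(d-2n)+2(1-m)\qquad\text{and}\qquad(d-n)+(1-m).\]
They are never positive. They vanish only if $d$ is maximal and $m=1$. Finally, $m=1$
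means that $n=2$, or that $n=3$ and the geodesic is lightlike.
\end{proof}

\subsection{The main result}
\begin{teo}\label{thm:main}
Let $\mathcal P$ be a $d$-dimensional submanifold of $M\times M$, either disjoint from
the diagonal or contained in it. For generic $g\in\Met$ the following hold.
\begin{itemize}
\item[(a)] Every geodesic $\gamma$ whose pair of endpoints lies in $\mathcal P$ has
$c(\gamma)\le d$.
\item[(b)] For every integer $\tau\ge1$, the nonexceptional pairs in $\mathcal P$ with
$C(p,q)\ge\tau$ form a set of dimension at most $d-\tau$. In particular, $C(p,q)\le d$
at every nonexceptional pair of $\mathcal P$.
\item[(c)] The exceptional pairs in $\mathcal P$ form a countable set, which is empty
unless \eqref{eq:low} holds.
\end{itemize}
\end{teo}
\begin{proof}
We consider only metrics satisfying Proposition~\ref{prop:closed}, which gives (c). In
(b) we may assume $\tau\le d+1$. If $C(p,q)\ge\tau$, then by Lemma~\ref{lem:c} there are
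degenerate geodesics $\gamma_1,\dots,\gamma_N$ from $p$ to $q$, of nullities $\nu_i$,
and integers $2\le\mu_i\le\mu(\gamma_i)$, such that
\begin{equation}\label{eq:tau}
\sum_{i=1}^Nc(\nu_i,\mu_i)\ge\tau.
\end{equation}
At nonexceptional pairs, (a) follows from (b). To prove (a) at exceptional pairs, we
also allow $(p,q)$ to be exceptional when $N=1$ and $\tau=d+1$. In that situation
$\tau\ge3$, by (c).

Fix the shape of the system generated by the $\gamma_i$, their links, and the numbers
$\nu_i,\mu_i$. There are countably many choices. Let $\mathcal S$ be the set of $(g,z)$
that realize the chosen data. By Corollary~\ref{cor:count}, it suffices to find near
each point of $\mathcal S$ a suitable $\Psi'$ with
\begin{equation}\label{eq:goal}
j(n-1)+\kappa\ge\tau.
\end{equation}

\smallskip\noindent\emph{Case 1: $p\ne q$ and $j\le1$, or $p=q$ and $j=0$.}
There is no closed chain, since for $p\ne q$ such a chain would pass through both points
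and have two joints. Every $\gamma_i$ is a single edge, except possibly one, which is
made of two edges and which we list last. These two edges are not both in the family,
because among three marks at most two pairs join $p$ to $q\neq p$. So each $\gamma_i$
has a first or last edge that does not belong to the preceding geodesics.

Take $\Psi'=\big(\mathsf j^{\mu_1}(\gamma_1),\dots,\mathsf j^{\mu_N}(\gamma_N)\big)$.
Use perturbations of order $r$ on that edge of $\gamma_i$, near the endpoint of
$\gamma_i$. By Lemma~\ref{lem:order}, they vary the part of degree $r$ of
$\mathsf j^{\mu_i}(\gamma_i)$ arbitrarily. They do not affect its parts of lower degree,
the preceding geodesics, or $\Psi_0$. The differential of $(\Psi_0,\Psi')$ is therefore
block triangular with surjective diagonal blocks. By \eqref{eq:jW} and \eqref{eq:tau},
we may take $\kappa=\tau$.

\smallskip\noindent\emph{Case 2: $p\ne q$ and $j\ge2$, or $p=q$ and $j\ge1$.}
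Put $\kappa=\min(\tau,3)$ if $p\ne q$, and $\kappa=\min(\tau,2)$ if $p=q$. Then
\eqref{eq:goal} holds, because $\tau\le2n+1$ in the first situation and $\tau\le n+1$ in
the second. We must find conditions of codimension $\kappa$.

If some $\nu_i\ge2$, take $\Psi'=\Psi_1$ and use Lemma~\ref{lem:links}(a), with
Proposition~\ref{prop:sub} and Remark~\ref{rem:fib}. So assume that all $\nu_i=1$. Apply
Lemma~\ref{lem:links}, chain by chain, to $\min(N,\kappa)$ of the links. Its hypotheses
hold: if $p\ne q$, each link joins a mark at $p$ to a mark at $q$, and if $N\ge2$, no
link is special because the pair is not exceptional. So $\Psi_1$ sends $\mathcal S$ into
a set of codimension at least $\min(N,\kappa)$, and we are done if $N\ge\kappa$.

Let $N<\kappa$. Since $\sum(\mu_i-1)\ge\tau\geq\kappa$, either $\kappa=N+1$ and some
$\mu_i\ge3$, or else $\kappa=3$, $N=1$ and $\mu_1\ge4$. Let $\gamma$ be that geodesic.
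Its reduced functional depends on one variable. Let $a_r$ be the coefficient of $\xi^r$
in $\mathsf j^{\mu_i}(\gamma)$; it vanishes on $\mathcal S$ for $r\le\mu_i$. We take
$\Psi'=(\Psi_1,a_3)$ in the first alternative and $\Psi'=(\Psi_1,a_3,a_4)$ in the
second. The one exception is an exceptional pair with $p=q$. There $N=1$, $\kappa=2$ and
$\mu_1\ge\tau+1\ge4$, and we take $\Psi'=(\Psi_1,a_4)$. By triangularity, it only
remains to show that each $a_r$ that we use is varied by some perturbation of order $r$.

Let $u$ span $K_\gamma$. For $a_4$, take $Q_t=\chi(t)|y|^4$ on a free arc covered by
$\gamma$, with $\chi\ge0$ not identically zero. All the terms of the sum in
Lemma~\ref{lem:order}(c) are then positive.

For $a_3$ on an open chain, Lemma~\ref{lem:order}(c) and (d) apply directly. On a closed
chain, parameterize $\sigma$ so that $\gamma$ starts at time $0$ and runs forward. It
makes $k_0\ge0$ full turns, possibly followed by part of a turn. Let $T$ be the
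automorphism of $S^3\mathcal V$ with $T(J^3)=\lambda(J\circ\alpha)^3$, and put
$\Theta_k=u^3+Tu^3+\dots+T^{k-1}u^3$, with $\Theta_0=0$. Suppose that no perturbation of
order $3$ varies $a_3$. By Lemma~\ref{lem:order}(c) and (d), $\Theta_k=0$ whenever some
edge of the chain is covered exactly $k$ times.

If there is a partial turn, the first edge is covered $k_0+1$ times and the last one
$k_0$ times. Then $T^{k_0}u^3=\Theta_{k_0+1}-\Theta_{k_0}=0$, which is absurd. If there
is no partial turn, then $p=q$, $k_0\ge1$, and
$T^{k_0}u^3-u^3=(T-1)\Theta_{k_0}=0$. So $u\in L_0$ is an eigenvector of $P^{k_0}$, and
hence of $P$. Then $(p,p)$ is exceptional, and in that case $a_3$ was not used.
\end{proof}

To obtain the theorem of the Introduction, take $\mathcal P=(M\times M)\setminus\Delta$
and $\mathcal P=\Delta$, and let $X_g$ be the set of exceptional pairs. By
Lemma~\ref{lem:c}, $c(\gamma)\ge\binom{\nu(\gamma)+1}2$, and every geodesic has
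$\mu(\gamma)\le(2n+1)^{n-1}$, so it is isolated. For $p=q$ the bound is $n$, which
becomes $2n$ if the two orientations of a loop are counted separately. Since
$C=\infty$ at exceptional pairs, for generic $g$ the inequality $C(p,q)\le2n$ fails
\emph{exactly} on $X_g$.

\begin{cor}\label{cor:riem}
For a generic Riemannian metric and all $p\ne q$,
\[\sum_{\gamma\ \mathrm{minimizing}}\big(1+c(\gamma)\big)\le2n+1 .\]
In particular, at most $2n+1$ minimizing geodesics join $p$ and $q$. If the metric is
also complete, any two points are joined by only finitely many geodesics of length less
than a given constant.
\end{cor}
\begin{proof}
The last claim follows from isolation and compactness. For the first, note that $N$
minimizing geodesics from $p$ to $q$ are distinct edges. Regard each of them as an open
chain, so that $j=0$. Let $\Psi'$ consist of the jets of the degenerate ones, as in
Case~1, and of the $N-1$ functions $g(w_i,w_i)-g(w_1,w_1)$, which vanish. By
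Lemma~\ref{lem:move}, with $X_0=X_1=0$ and arbitrary $b$, these functions can be varied
freely without changing $\Psi_0$ to first order. Perturbations of order at least $2$ do
not affect them. So Corollary~\ref{cor:count} applies with
$\kappa=N-1+\sum c(\nu_i,\mu_i)$, and generically $\kappa\le2n$.
\end{proof}

\section{Optimality}\label{sec:sharp}
\begin{prop}\label{prop:sharp}
Assume that $\Met$ is not empty.
\begin{itemize}
\item[(a)] There is a nonempty open subset of $\Met$ whose metrics have a pair $p\neq q$
joined by $2n$ degenerate geodesics. For these metrics and $1\le\tau\le2n$, the set
$\{C\ge\tau\}$ contains a submanifold of dimension $2n-\tau$.
\item[(b)] If $1\le\nu\le n-1$ and $\binom{\nu+1}2\le2n$, there is a nonempty open
subset of $\Met$ whose metrics have a geodesic of nullity $\nu$.
\end{itemize}
\end{prop}
\begin{proof}
Changing the sign of the metrics if necessary, assume $\iota<n$. Consider the quadric
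$\langle x,x\rangle=1$ in $\R^{n+1}$ with an inner product of index $\iota$. Take a
point $p$ on it and $q=-p$; both tangent spaces are $p^\perp$. For $v\in p^\perp$ with
$\langle v,v\rangle=1$, the curve $\gamma_v(t)=\cos(\pi t)p+\sin(\pi t)v$ is an edge.
The $\gamma_v$ with $v$ near a fixed $v_0$ lie in the interior of a closed ball. This
ball can be embedded isometrically in $M$ for some metric in $\Met$, because the ball is
contractible and the inner products of index $\iota$ on $\R^n$ form a connected space.

The transfer map of $\gamma_v$, acting on $(J(0),J'(0))\in v^\perp\oplus v^\perp$, is
$-\mathrm{Id}$. By Lemma~\ref{lem:order} and the implicit function theorem,
perturbations of order $2$ keep $\gamma_v$ and realize every nearby symplectic map. In
particular they realize
\[(u,u')\longmapsto-\big((U^*)^{-1}(u+Bu'),\,Uu'\big)\]
for $U$ near the identity and $B$ small and self-adjoint. Then $J\mapsto J'(0)$
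identifies $K_{\gamma_v}$ with $\ker B$, which can be any subspace of $v^\perp$, and
$J'(1)=-UJ'(0)$ on $K_{\gamma_v}$.

(a) Take distinct $v_1,\dots,v_{2n}$ near $v_0$. As the hyperplanes $v_i^\perp$ are
distinct, we can choose $u_i\perp v_i$ so that $u_1,\dots,u_n$ and
$u_{n+1},\dots,u_{2n}$ are both bases of $p^\perp$. Perturb along $\gamma_{v_i}$ with
$\ker B=\R u_i$ and $U=s_i\mathrm{Id}$, where $s_i=1$ for $i\le n$ and $s_i=s\ne1$ for
$i>n$. Then use perturbations of order $3$ to make $\partial_\xi^3f_i\ne0$ at $\xi=0$,
where $f_i$ is the reduced functional of $\gamma_{v_i}$. By the first variation formula,
\[\partial_{(p,q)}\partial_\xi f_i=\big(-g(J_i'(0),\cdot),\,g(J_i'(1),\cdot)\big)
=-\big(\langle u_i,\cdot\rangle,\,s_i\langle u_i,\cdot\rangle\big),\]
and these $2n$ covectors are independent. So the $4n$ equations
$\partial_\xi f_i=\partial_\xi^2f_i=0$ in the unknowns $(p,q,\xi_1,\dots,\xi_{2n})$ have
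invertible Jacobian, and their solution persists for all nearby metrics. Keeping only
the equations with $i\le\tau$ gives the required submanifold.

(b) Work along $\gamma=\gamma_{v_0}$, and take for $K=\ker B$ a nondegenerate subspace
of dimension $\nu$. Consider the quadratic forms $\beta_0(J)=g(J'(0),J'(0))$ and
$\beta_1(J)=g(J'(1),J'(1))$ on $K$. By the choice of $U$, the form $\beta_1$ can be any
form near $\beta_0$. Choose coordinates $\xi_1,\dots,\xi_\nu$ on $K$ in which $\beta_0$
is not diagonal if $\nu\ge2$. Then choose $\beta_1$ so that
$\beta_0,\beta_1,\xi_1^2,\dots,\xi_\nu^2$ span a space of dimension
$\min\{\nu+2,\binom{\nu+1}2\}$. Since $\binom{\nu+1}2\le2n$, we can add $2n-2-\nu$ forms
$\theta_s$ so as to span $S^2K^*$. Extend $\xi$ to linear coordinates $(\xi,\zeta)$ on
$\mathcal J$. By Lemma~\ref{lem:order}(d), there is $h$ of order $3$ with
\[\Phi_h=\sum_i\xi_i^3+\sum_s\zeta_s\,\theta_s(\xi).\]

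For $w\in TM$ near $\dot\gamma(0)$, let $\mathsf H_\eps(w)\in S^2K^*$ be $\mathsf j^2$
of the $(g+\eps h)$-geodesic with initial velocity $w$. Identify the tangent space of
$TM$ at $\dot\gamma(0)$ with the Jacobi fields $Y$. Up to a factor $\frac12$,
$\mathsf H_\eps$ is a Schur complement of the Hessian of $E$, whose off-diagonal blocks
vanish at $\gamma$. Hence $\dd\mathsf H_\eps(Y)(J)=\frac12\dd^3E(Y,J,J)$, where $E$ is
viewed as a function of all the vertices. The Jacobi fields do not depend on $\eps$, so
\eqref{eq:df} gives
\[\dd\mathsf H_\eps(Y)=\dd\mathsf H_0(Y)+\tfrac\eps2\,(\partial_Y\Phi_h)|_K .\]
For $Y=t\dot\gamma$ and $Y=(1-t)\dot\gamma$ the last term is zero. For these fields,
$\dd\mathsf H_0(Y)$ is a nonzero multiple of $\beta_1$ and of $\beta_0$, respectively.
This is the classical formula by which the derivative of the index form with respect to
the final time equals $-g(J'(1),J'(1))$ on its kernel. The forms
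$(\partial_Y\Phi_h)|_K$ include the $3\xi_i^2$ and the $\theta_s$. So some maximal minor
of $\dd\mathsf H_\eps$ is a polynomial in $\eps$ with nonzero leading coefficient. For
small $\eps\ne0$, $\mathsf H_\eps$ is therefore a submersion at its zero
$\dot\gamma(0)$. This zero persists for all nearby metrics, and it gives a geodesic of
nullity $\nu$.
\end{proof}

Together with Theorem~\ref{thm:main}, this shows that the largest multiplicity of
conjugate points that occurs for an open set of metrics is exactly
\[\min\Big\{n-1,\ \Big\lfloor\tfrac12\big(\sqrt{16n+1}-1\big)\Big\rfloor\Big\}.\]
We now show that exceptional pairs can persist in the cases left by \eqref{eq:low}.

\begin{example}\label{ex:exc}
Let $\psi(t)=1+\delta\cos2t$, with $\delta\ne0$ small. The equation $y''+\psi y=0$ is in
parametric resonance \cite[\S25]{Arn}: its multipliers over the period $\pi$ are real,
negative and distinct. A solution with $y(t+\pi)=\rho y(t)$ and $\rho<0$ has simple
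zeros at some $t_*$ and at $t_*+\pi$. Let $t\in\R/2\pi\mathbb Z$.

For $n=2$, this is the Jacobi equation along the closed geodesic $y=0$ of the metric
$(1\mp\psi y^2)\,\dd t^2\pm\dd y^2$, defined for small $|y|$. So the points $t_*$ and
$t_*+\pi$ form an exceptional pair. The closed geodesic is hyperbolic. It persists under
small perturbations, together with the eigenvectors of its monodromy and their simple
zeros.

For $n=3$, take a small $\beta\ne0$ and the Lorentzian metric
\[2\,\dd t\,\dd x+(2\beta x-\psi y^2)\,\dd t^2+\dd y^2 .\]
Its geodesics satisfy $\ddot t=\beta\dot t^2$ and $\ddot y=-\psi y\dot t^2$. The circle
$x=y=0$ is a closed lightlike geodesic with $\lambda=e^{2\pi\beta}$. With $t$ as
parameter, the linearized flow on lightlike directions is
\[x'=-\beta x,\qquad y''+\beta y'+\psi y=0 .\]
No multiplier equals $1$. Those of the second equation are still real and distinct, and
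the corresponding solutions have simple zeros. So the closed lightlike geodesic and its
exceptional pairs persist.
\end{example}

\section{Genericity in the $C^k$ category}\label{sec:Ck}
Let $k\ge2$. Following \cite{BJP1}, a Banach space $\mathcal E$ of symmetric $C^k$
tensors on $M$ is \emph{of $C^k$-Whitney type} if it contains all those with compact
support, and if convergence in $\mathcal E$ implies $C^k$ convergence on compact sets.
The Milnor number is not defined for such metrics, but the nullity is.

\begin{prop}\label{prop:Ck}
Let $\mathcal A$ be an open subset of $\mathcal E$ consisting of metrics of index
$\iota$. Let $\mathcal P$ be as in Theorem~\ref{thm:main}, and suppose that
\eqref{eq:low} does not hold. Then, for $g$ outside a meagre subset of $\mathcal A$,
\[\sum_\gamma\binom{\nu(\gamma)+1}2\le d\qquad\text{for all }(p,q)\in\mathcal P.\]
\end{prop}
\begin{proof}
Fix integers $\nu_1,\dots,\nu_N$ with $\sum\binom{\nu_i+1}2>d$, compact sets
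$\mathcal P_0\subset\mathcal P$ and $D\subset TM\setminus0$, and $\delta>0$. Let
$\mathcal B$ be the set of $g\in\mathcal A$ for which some pair of $\mathcal P_0$ is
joined by geodesics $\gamma_i$ with $\nu(\gamma_i)\ge\nu_i$, with velocities in $D$, and
at mutual $C^0$ distance at least $\delta$. The distance refers to an auxiliary metric,
and to both orientations if $p=q$. Countably many sets $\mathcal B$ cover the metrics
violating the inequality. Each $\mathcal B$ is closed, because geodesics and Jacobi
fields depend continuously on $g$ in the $C^2$ topology.

Let $\chi$ be a smooth function with compact support, equal to $1$ near the projection
of $D$. Given $g\in\mathcal A$, choose smooth metrics $g_i$ that satisfy
Theorem~\ref{thm:main} and tend to $g$ in $C^k$ on the support of $\chi$. By the closed
graph theorem, the inclusion into $\mathcal E$ of the $C^k$ tensors supported in
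$\operatorname{supp}\chi$ is continuous. So $g+\chi(g_i-g)$ tends to $g$ in
$\mathcal E$. These metrics agree with $g_i$ near the projection of $D$, so they are not
in $\mathcal B$. Hence $\mathcal B$ is nowhere dense.
\end{proof}
When $\mathcal P$ is a point, this is \cite[Proposition~4.3]{BJP1}, together with its
extension to $p=q$ in \cite{BG}.

\section{A few final remarks and open problems}
Theorem~\ref{thm:main} restricts to any class of metrics that is open in the strong
Whitney topology. This includes the globally hyperbolic Lorentzian metrics \cite{BM}.

It says nothing about the conformal, orthogonally split and stationary classes
considered in \cite{BJP1}. In the first two classes the terms in $\dd y$ of our
perturbations are not freely available, and Lemma~\ref{lem:order}(d) would need a
substitute.

Finally, Proposition~\ref{prop:sharp} settles the number of degenerate geodesics and
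their nullities. We have not determined which other combinations of singularities
allowed by Theorem~\ref{thm:main} occur for open sets of metrics, nor whether the number
$2n+1$ in Corollary~\ref{cor:riem} is attained on an open set.

\end{document}
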